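# Global regularity of Boussinesq temperature patches down to critical dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gancedo and García-Juárez proved that temperature patches of the 2D Boussinesq system with full viscosity keep bounded curvature. We prove this, and the persistence of every class $C^{k,\gamma}$ with $0<\gamma\le1$, for the dissipation $(-\Delta)^{\alpha/2}$ in the whole range $1\le\alpha\le2$. At the critical exponent $\alpha=1$ the velocity is not Lipschitz, yet the boundary loses no regularity. This answers questions of Khor–Xu and Lazar–Xue–Yang.

## 1. Introduction

With $\Lambda=(-\Delta)^{1/2}$, consider on $\mathbb R^2$
$$
\partial_t\theta+u\cdot\nabla\theta=0,\qquad 
\partial_tu+u\cdot\nabla u+\Lambda^\alpha u+\nabla\pi=\theta e_2,\qquad \nabla\cdot u=0, \tag{B}
$$
with patch data $\theta_0=1_{D_0}$.

### Known results

For $\alpha=2$, Danchin and Zhang [8] proved global persistence of $C^{1,\gamma}$ boundaries. Gancedo and García-Juárez [9] proved persistence of $W^{2,\infty}=C^{1,1}$ boundaries for $u_0\in H^s$, $s>1$, and also treated $C^{2,\gamma}$. Chae, Miao and Xue [4] obtained all $C^{k,\gamma}$ with $\gamma<1$. See Miao and Yang [17] for three dimensions and for remarks on $W^{k,\infty}$.

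For $1<\alpha<2$, Khor and Xu [12] propagated $C^{1,\alpha-1}$ regularity. Lazar, Xue and Yang [15] propagated $C^{k,\gamma}$ for all $k$ and $0<\gamma\le\alpha-1$. They also extended Grayer's results [10] on Stokes-transport patches. Both [4] and [15] allow a nonconstant temperature inside the patch. All these works rely on $\nabla u\in L^1_tL^\infty_x$.

For the critical exponent $\alpha=1$, Hmidi, Keraani and Rousset [11] proved global well-posedness when $\theta_0\in L^2\cap B^0_{\infty,1}$. Cobb [7] proved an analogue for the critical Stokes-transport system
$$
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=\Lambda^{-1}\mathbb P(\theta e_2), \tag{ST}
$$
where $\mathbb P$ is the Leray projector. These results require continuous $\theta_0$, so they exclude patches. Khor and Xu asked whether the critical system has unique patch solutions and what boundary regularity they preserve. The question is restated as open in [15, §1] for both (B) and (ST). Our $\alpha$ is called $2\alpha$ in those papers.

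### New results

A family of Jordan curves is *bounded in $C^{k,\gamma}$* if their lengths are bounded above and below, their arclength parametrizations are bounded in $C^{k,\gamma}$, and their chord-arc constants are bounded.

**Theorem 1.** Let $1\le\alpha\le2$, let $k\ge1$ be an integer, let $0<\gamma\le1$, and let
$$s>\max\{1,\;k+\gamma+1-\alpha\}.$$
Let $D_0$ be the interior of a $C^{k,\gamma}$ Jordan curve, let $\theta_0=1_{D_0}$, and let $u_0\in H^s$ be divergence free. Then (B) has a global weak solution with the following properties for every $T<\infty$.

1. It belongs to, and is unique in, the class
$$\theta\in L^\infty(0,T;L^1\cap L^\infty),\qquad u\in\bigcup_{\delta>0}L^\infty(0,T;L^2\cap C^\delta).$$
2. The velocity has a unique flow of homeomorphisms $X_t$, and $\theta(t)=1_{D(t)}$ with $D(t)=X_t(D_0)$. The curves $\partial D(t)$, $0\le t\le T$, are bounded in $C^{k,\gamma}$.

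Moreover, if $\alpha=1$ then $\nabla u(t)\notin L^\infty$ for almost every $t$.

**Theorem 2.** For the same $D_0$, (ST) has a unique global solution $\theta\in L^\infty_{\rm loc}([0,\infty);L^1\cap L^\infty)$, and conclusion 2 holds.

The case $\alpha=2$, $k=\gamma=1$ of Theorem 1 is the curvature theorem of [9], with the same hypotheses. The main new result is the case $\alpha=1$, together with Theorem 2. It answers the questions above in every class $C^{k,\gamma}$. In particular, bounded curvature persists at critical dissipation. This fails for Euler vortex patches [13], although their velocity law has the same scaling as (ST). We make no claim for $\alpha<1$.

### Method

We use the good unknown of [11], the tangent vector fields and commutator formula of Chemin [5] and Bertozzi–Constantin [3], and time-dependent Hölder exponents as in Bahouri–Chemin [1]. There are two new steps.

First, at scale $r$ the velocity gradient has size $\log(1/r)$, but its large part is a shear along the patch. In a norm that gives the transverse direction a large weight $M$, this shear costs only $M^{-1}\log(1/r)$. This yields global bounds with an arbitrarily small loss of Hölder exponent (Section 4).

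Second, the equation for the unit tangent has a further cancellation, which removes the loss (Section 7).

## 2. Set-up

Fix $T$ and write $L^rX=L^r(0,T;X)$. The notation $f\in L^rC^{1-}$ means $f\in L^rC^\beta$ for all $\beta<1$. Put $D_t=\partial_t+u\cdot\nabla$, $\omega=\nabla^\perp\cdot u$ and $\xi\wedge\zeta=\xi^\perp\cdot\zeta$. Unless stated otherwise, $2\le p<\infty$.

Let $\Delta_{-1}=\chi(D)$ and $\Delta_j$, $j\ge0$, be radial Littlewood–Paley blocks, and put $B^\sigma_p=B^\sigma_{p,1}$. We use standard facts about these spaces [2]. If a multiplier $P$ is homogeneous of order $a$ and smooth off the origin, then for $j\geq0$ the kernel of $P\Delta_j$ is $P_j(h)=2^{j(2+a)}P_0(2^jh)$, where $P_0$ is a Schwartz function of mean zero. Thus
$$
\big\||h|^\lambda\nabla^lP_j\big\|_1\lesssim2^{j(a+l-\lambda)}\qquad(\lambda\geq0). \tag{1}
$$
For $0<\eta<1$ let
$$\|\phi\|_{\eta,p'}=\|\phi\|_{p'}+\sup_h|h|^{-\eta}\|\phi(\cdot+h)-\phi\|_{p'}.$$
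Testing against $\Delta_j\phi$ shows that
$$
|\langle g,\phi\rangle|\le A\|\phi\|_{\eta,p'}\ \text{ for all }\phi\quad\Longrightarrow\quad\|g\|_{B_p^{-\eta'}}\lesssim A\ \text{ for all }\eta'>\eta. \tag{2}
$$

Set $n=k-1$ if $\gamma<1$ and $n=k$ if $\gamma=1$. For $0\le m\le n$ set $\sigma_m=\min\{1,s+\alpha-2-m\}$. The hypothesis on $s$ gives
$$
\sigma_m=1\quad(m<n),\qquad \sigma_n>k+\gamma-1-n\ge0. \tag{3}
$$
In particular, $\sigma_m\ge\gamma$ for $m\le k-1$.

**Approximation.** Choose $\varphi_0\in C^{k,\gamma}(\mathbb R^2)$ that is positive in $D_0$, negative outside $\overline{D_0}$ and constant near infinity, with $\nabla\varphi_0\ne0$ on $\partial D_0$. Choose a smooth $\psi$ vanishing near $\partial D_0$, with $1-\psi$ compactly supported in $\{\nabla\varphi_0\ne0\}$.

Let $\varphi_0^\nu,u_0^\nu$ be mollifications at scale $1/\nu$. Let $\theta_0^\nu=\mathsf h(\nu\varphi_0^\nu)$, where $\mathsf h$ is smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The standard energy method (as in [16, Ch. 3]) gives an $H^\infty$ solution with these data. It continues as long as $\int\|\nabla u\|_\infty\,dt$ is finite.

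Define smooth divergence-free fields $W_1,W_2,W_3$ by
$$
D_tW_i=W_i\cdot\nabla u,\qquad (W_1,W_2,W_3)|_{t=0}=\big(\nabla^\perp\varphi_0^\nu,\ \nabla^\perp(\psi x_1),\ \nabla^\perp(\psi x_2)\big).
$$
Each $W_i\cdot\nabla$ commutes with $D_t$. For large $\nu$ we therefore have $W_i\cdot\nabla\theta=0$ at all times. Also, $\rho=(\sum_i|W_i|^2)^{1/2}$ is bounded below at $t=0$, uniformly in $\nu$. Put
$$Z=W_1\cdot\nabla,\qquad Y_m=Z^mx=Z^{m-1}W_1\quad(m\ge1).$$
Then $D_tY_m=Z^mu$.

*Until the end of Section 5 we work with these smooth solutions and omit $\nu$. Membership in a space means a bound uniform in $\nu$.*

The initial data satisfy $Y_m(0)\in W^{1,\infty}$ for $1\le m\le n$ and $Y_k(0)\in C^{0,\gamma}$. They also satisfy
$$
Z^m\omega(0)\in B_p^{\sigma-\alpha}\qquad(m\le n,\ 0<\sigma<\sigma_m). \tag{4}
$$
Indeed, $W_1(0)\in W^{n,\infty}$, so at time zero $Z$ maps $H^{a+1}$ to $H^a$ for $|a|\le n$. If $\sigma<\sigma'<\sigma_m$, then $\omega(0)\in H^{m+1+\sigma'-\alpha}$. Hence $Z^m\omega(0)\in H^{1+\sigma'-\alpha}\subset B_p^{\sigma-\alpha}$.

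## 3. Basic bounds

Following [11], put
$$
\mathcal R=\partial_1\Lambda^{-\alpha}(1-\Delta_{-1}),\qquad G=\omega-\mathcal R\theta,\qquad b=\nabla^\perp\Delta^{-1}\mathcal R\theta,\qquad v=u-b.
$$
Write $\mathcal R\theta=\sum_{j\ge0}R_j*\theta$ and $b=\sum_{j\ge0}b_j$, where $b_j=K_j*\theta$. The kernels $R_j$ have order $1-\alpha\le0$, and the $K_j$ have order $-\alpha\le-1$. Each $b_j$ is divergence free, $\nabla^\perp\cdot v=G$, and
$$
(D_t+\Lambda^\alpha)G=F:=\partial_1\Delta_{-1}\theta-\sum_{j\ge0}\int(u(x)-u(y))\cdot\nabla R_j(x-y)\,\theta(y)\,dy. \tag{5}
$$
Since $\nabla\cdot u=0$, each kernel in this sum has integral zero in $x$.

**Lemma 3.** Suppose $u\in L^\infty C^\delta$ with $0<\delta<1$, and let $0<\sigma<1$. Let $(D_t+\Lambda^\alpha)f=g$, where $f(0)\in B_p^{\sigma-\alpha}$ and $\|g\|_{B_p^{\sigma-\alpha}}\le a(t)+C\|f\|_p$ with $a\in L^1$. Then $f\in L^1B_p^\sigma$.

*Proof.* The generalized Bernstein inequality [6] states that, for $j\ge0$, $2\le p<\infty$ and $0<\alpha\le2$,
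$$\int|\Delta_jf|^{p-2}\Delta_jf\,\Lambda^\alpha\Delta_jf\ge c2^{j\alpha}\|\Delta_jf\|_p^p.$$
If $\chi_j$ is the kernel of $\Delta_j$, then
$$
[\Delta_j,u\cdot\nabla]f(x)=\int\nabla\chi_j(x-y)\cdot(u(y)-u(x))\,(f(y)-f(x))\,dy. \tag{6}
$$
For $0<\sigma'<1$, this has $L^p$ norm at most $C2^{j(1-\delta-\sigma')}\|f\|_{B_p^{\sigma'}}$. Choose $\max\{0,\sigma-\delta\}<\sigma'<\sigma$. Sum the $L^p$ estimates for $\Delta_jf$ with weights $2^{j(\sigma-\alpha)}$. Since $\alpha\ge1$, we get
$$
\frac d{dt}\|f\|_{B_p^{\sigma-\alpha}}+c\|f\|_{B_p^\sigma}\le a(t)+C\|f\|_{B_p^{\sigma'}}.
$$
Interpolate the last norm between $B_p^{\sigma-\alpha}$ and $B^\sigma_p$, and apply Gronwall's lemma. ∎

**Proposition 4.** The smooth solutions are global. For some $\delta>0$, all $p$ and all $0<\sigma<\sigma_0$,
$$
u\in L^\infty(H^1\cap C^\delta)\cap L^1C^{1-},\qquad G\in L^1B_p^\sigma,\qquad\nabla v\in L^1C^\sigma.
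$$

*Proof.* We first argue on the part of $[0,T]$ where the solution exists. The Lebesgue norms of $\theta$ are conserved, and $\|u(t)\|_2\le\|u(0)\|_2+t\|\theta(0)\|_2$.

When testing the sum in (5) against $\phi$, we may replace $\phi(x)$ by $\phi(x)-\phi(y)$. By (1), its $j$-th term then contributes at most $C2^{-j\eta}\|\nabla u\|_p\|\phi\|_{\eta,p'}$. Since $\|\nabla u\|_p\lesssim1+\|G\|_p$, this gives
$$
|\langle F,\phi\rangle|\lesssim(1+\|G\|_p)\|\phi\|_{\eta,p'}\qquad(0<\eta<1). \tag{7}
$$

Take $\phi=|G|^{p-2}G$ and put $\widetilde G=|G|^{p/2-1}G$. Then $\phi=|\widetilde G|^{1-2/p}\widetilde G$, so Hölder's inequality gives
$$\|\phi\|_{1/2,p'}\lesssim\|\widetilde G\|_2^{1-2/p}\|\widetilde G\|_{H^{1/2}}.$$
The Stroock–Varopoulos inequality $\int\phi\Lambda^\alpha G\ge c\|\Lambda^{\alpha/2}\widetilde G\|_2^2$ now yields
$$
\frac d{dt}\|\widetilde G\|_2^2+c\|\Lambda^{\alpha/2}\widetilde G\|_2^2\lesssim(1+\|\widetilde G\|_2)\|\widetilde G\|_{H^{\alpha/2}}.
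$$
As $s>1$, we have $G(0)\in L^2\cap L^q$ for some $q>2$. Hence $u\in L^\infty(H^1\cap W^{1,q})$, and we take $\delta=1-2/q$.

By (2), (4) and (7), Lemma 3 gives $G\in L^1B_p^\sigma$. Taking $p$ large gives $G,\nabla v\in L^1C^\sigma$ for every $\sigma<\sigma_0$. By (1), $b\in L^\infty C^{1-}$, so $u\in L^1C^{1-}$.

Finally,
$$\|\nabla b\|_\infty\lesssim\sum_j\min\{1,2^{-j}\|\nabla\theta\|_\infty\}\lesssim\log(e+\|\nabla\theta\|_\infty).$$
Together with $\frac d{dt}\|\nabla\theta\|_\infty\le\|\nabla u\|_\infty\|\nabla\theta\|_\infty$, this bounds $\int\|\nabla u\|_\infty\,dt$ for each fixed $\nu$. So the solution is global. ∎

## 4. A global estimate with arbitrarily small loss

For a vector field $Y$ define $\mathcal TY=\sum_{j\ge0}\mathcal T_jY$, where
$$
\mathcal T_jY(x)=\int(Y(x)-Y(y))\cdot\nabla K_j(x-y)\,\theta(y)\,dy.
$$
By (1) and $\nabla\cdot(W_i\theta)=0$, for $0<\beta<1$,
$$
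\|\mathcal T_jY\|_\infty\lesssim2^{-j\beta}\|Y\|_{C^\beta},\qquad W_i\cdot\nabla b_j=\mathcal T_jW_i. \tag{8}
$$

For points $x,x'$ with $0<r=|x'-x|\le1$, define the trace-free matrix $A$ by
$$A\xi=\sum_{j\ge0,\ 2^jr\le1}\xi\cdot\nabla b_j(x).$$
Then
$$
\begin{gathered}
|A|\le C_0\big(1+\log\tfrac1r\big),\qquad |b(x')-b(x)-A(x'-x)|\le Cr,\\
|\mathcal TY(x')-\mathcal TY(x)-A(Y(x')-Y(x))|\le C\|Y\|_{C^\beta}\,r^\beta,
\end{gathered} \tag{9}
$$
uniformly for $\beta$ in compact subsets of $(0,1)$.

The first line follows from $\|\nabla^lb_j\|_\infty\lesssim2^{j(l-1)}$ and Taylor's formula. For the second, use (8) when $2^jr>1$. When $2^jr\le1$, the contribution of the index $j$ is
$$
\int(Y(x')-Y(y))\cdot\big(\nabla K_j(x'-y)-\nabla K_j(x-y)\big)\theta(y)\,dy=O\big(r2^{j(1-\beta)}\|Y\|_{C^\beta}\big).
$$
Summing proves (9). In particular, $\mathcal T$ maps $C^\beta$ to $C^{\beta'}$ for $\beta'<\beta$.

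Put $E_i=W_i/\rho$, so that $\sum_i|E_i|^2=1$, and
$$
L(t)=1+\|\nabla v\|_\infty+\sup_x\sum_{i=1}^3\sum_{j\ge0}|E_i\cdot\nabla b_j|.
$$
Thus $L$ involves only tangential derivatives of $b$.

**Lemma 5.** Let $0<\beta_1<\beta_0<1$, $\epsilon=(\beta_0-\beta_1)/T$ and $\beta(t)=\beta_0-\epsilon t$. If $D_tY=\mathcal TY+g$, then
$$
\|Y(t)\|_{C^{\beta(t)}}\le C\|Y(0)\|_{C^{\beta_0}}+C\int_0^t\Big(L\|Y\|_{C^{\beta(t')}}+\|g\|_{C^{\beta(t')}}\Big)dt',
$$
where $C$ depends only on $\alpha,\beta_0,\beta_1,T$.

*Proof.* Take two distinct trajectories $x(t),x'(t)$, on a time interval where $r=|x'-x|\le1$. Put $\xi=x'-x$ and $\zeta=Y(x')-Y(x)$. By (9),
$$
|\dot\xi-A\xi|\le CLr,\qquad|\dot\zeta-A\zeta|\le C(\|Y\|_{C^\beta}+\|g\|_{C^\beta})r^\beta. \tag{10}
$$
Evaluate $E_i$ along $x(t)$. Since $|D_tW_i|\le L\rho$, we have $|\dot E_i|\le CL$. By the definition of $L$, also $|AE_i|\le L$.

For a constant $M\ge1$ define the time-dependent norm
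$$
\mathcal N(w)=|w|+M\sum_i|E_i\wedge w|,\qquad |w|\le\mathcal N(w)\le4M|w|.
$$
Suppose $\dot w=Aw+f$. The identity $w=\sum_i\big((E_i\cdot w)E_i+(E_i\wedge w)E_i^\perp\big)$ gives
$$
|Aw|\le CL|w|+\frac{|A|}M\mathcal N(w).
$$
Because $A$ is trace free, $E_i\wedge Aw=-(AE_i)\wedge w$. Therefore
$$
\Big|\frac d{dt}(E_i\wedge w)\Big|=\big|(\dot E_i-AE_i)\wedge w+E_i\wedge f\big|\le CL|w|+|f|.
$$
These two bounds show that, for almost every $t$,
$$
\Big|\frac d{dt}\mathcal N(w)\Big|\le\Big(CML+\frac{|A|}M\Big)\mathcal N(w)+CM|f|. \tag{11}
$$

Let $\mathcal Q=\mathcal N(\zeta)/\mathcal N(\xi)^{\beta(t)}$. By (10) and (11),
$$
\dot{\mathcal Q}\le\Big(CML+\frac{2|A|}M+\epsilon\log(4Mr)\Big)\mathcal Q+CM(\|Y\|_{C^\beta}+\|g\|_{C^\beta}).
$$
Fix $M=\max\{1,2C_0/\epsilon\}$. Then $2|A|/M\le\epsilon(1+\log\frac1r)$, so the logarithms of $r$ cancel. Since $\mathcal Q\le4M\|Y\|_{C^\beta}$, we obtain
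$$
\dot{\mathcal Q}\le C\big(L\|Y\|_{C^{\beta(t)}}+\|g\|_{C^{\beta(t)}}\big). \tag{12}
$$

By (8), $\sup_{t'\le t}\|Y(t')\|_\infty$ is bounded by the right side of the asserted inequality. This handles pairs of points at distance at least $1$ at time $t$. For any other pair, let $t_0$ be the last earlier time at which $r=1$, or $t_0=0$ if there is none. In the first case $\mathcal Q(t_0)\le8M\|Y(t_0)\|_\infty$. In the second, $\mathcal Q(t_0)\le4M\|Y(0)\|_{C^{\beta_0}}$. Integrate (12) over $[t_0,t]$ and use $|\zeta|/r^\beta\le4M\mathcal Q$. ∎

**Proposition 6.** We have $L\in L^1(0,T)$ and $\rho\ge c>0$ on $[0,T]\times\mathbb R^2$. Moreover, let $0<\beta_0<\sigma_0$ and suppose
$$D_tY=\mathcal TY+Y\cdot\nabla v+g,\qquad Y(0)\in C^{\beta_0},\quad g\in L^1C^{\beta_0}.$$
Then $Y\in L^\infty C^\beta$ and $D_tY\in L^1C^\beta$ for all $\beta<\beta_0$.

*Proof.* For the first assertion take any $0<\beta_1<\beta_0<\gamma$ and set
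$$
\Xi(t)=e+\sum_i\|W_i(t)\|_{C^{\beta(t)}}+\|1/\rho(t)\|_\infty.
$$
By (8), $|E_i\cdot\nabla b_j|\lesssim\min\{1,2^{-j\beta_1}\Xi^2\}$. Hence
$$L\lesssim\|\nabla v\|_\infty+\log\Xi.$$
Apply Lemma 5 to $D_tW_i=\mathcal TW_i+W_i\cdot\nabla v$, and integrate $|D_t(1/\rho)|\le CL/\rho$ along trajectories. This gives
$$
\Xi(t)\le C+C\int_0^t(1+\|\nabla v\|_{C^{\beta_0}})\,\Xi\log\Xi\,dt'.
$$
By Proposition 4 and Osgood's lemma, $\Xi$ is bounded. This proves the first assertion.

For the second, apply Lemma 5 and Gronwall's lemma with $\beta_1$ arbitrarily close to the given $\beta_0$. The bound on $D_tY$ then follows from the equation. ∎

## 5. Higher tangential derivatives

**Lemma 7.** Let $m\ge0$ and assume $Y_1,\dots,Y_m\in L^\infty C^{1-}$. The following hold uniformly on $[0,T]$.

(a) $Z^{m+1}b-\mathcal TY_{m+1}\in L^\infty C^{1-}$.

(b) For $0<\lambda<\sigma<1$, we have $\|Z^m\nabla v\|_{C^\lambda}\lesssim1+\sum_{i\le m}\|Z^iG\|_{C^\sigma}$. The same holds with $(u,\omega)$ in place of $(v,G)$.

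(c) For every $\eta>0$, $Z^m\mathcal R\theta\in L^\infty B_p^{-\eta}$. If also $Z^iu\in L^1C^{1-}$ for $i\le m$, then $Z^mF\in L^1B_p^{-\eta}$.

(d) If $\alpha<2$ and $0<\sigma<1$, there is $\lambda<1$ such that
$$\|[Z^m,\Lambda^\alpha]f\|_{B_p^{\sigma-\alpha}}\lesssim\sum_{i<m}\|Z^if\|_{B_p^\lambda}.$$

*Proof.* Write $\mathbf Z=Z_x+Z_y$ and $\mathsf df=f(x)-f(y)$. Since $W_1$ is divergence free, integration by parts gives
$$
Z^m\int\mathsf k(x,y)f(y)\,dy=\sum_{i=0}^m\binom mi\int(\mathbf Z^i\mathsf k)(x,y)\,Z^{m-i}f(y)\,dy. \tag{13}
$$
When $f=\theta$, only the term $i=m$ survives. For the same reason, $\mathbf Z$ preserves each of the conditions $\int\mathsf k\,dx=0$ and $\int\mathsf k\,dy=0$. It also preserves symmetry in $(x,y)$.

Let $P_j$ be kernels of order $a$. For $i\ge1$, the chain rule writes $\mathbf Z^i[P_j(x-y)]$ as a sum of terms
$$
\nabla^lP_j(x-y)[\mathsf dY_{i_1},\dots,\mathsf dY_{i_l}],\qquad i_1+\dots+i_l=i.
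$$
The only term containing $Y_i$ is $\mathsf dY_i\cdot\nabla P_j$.

Let $\mathsf k_j$ be either $P_j(x-y)$ or a sum of such terms involving only $Y_1,\dots,Y_m$. Put $\Phi_j(h)=2^{2j}(1+2^j|h|)^{-5}$. Using Hölder exponents close to $1$ for the $Y_i$, we get, for every $\epsilon>0$ and $0<\lambda<1$,
$$
\begin{aligned}
|\mathsf k_j(x,y)|&\lesssim2^{j(a+\epsilon)}\Phi_j(x-y),\\
|\mathsf k_j(x',y)-\mathsf k_j(x,y)|&\lesssim(2^j|x'-x|)^\lambda\,2^{j(a+\epsilon)}\Phi_j(x-y)\qquad\text{if }2^j|x'-x|\le1.
\end{aligned} \tag{14}
$$
Consequently
$$
\Big\|\int\mathsf k_j(\cdot,y)f(y)\,dy\Big\|_{C^\lambda}\lesssim2^{j(a+\epsilon+\lambda)}\|f\|_\infty. \tag{15}
$$
If $\int\mathsf k_j\,dy=0$, we may subtract $f(x)$ from $f(y)$. Then (15) holds with $2^{-j\sigma}\|f\|_{C^\sigma}$ in place of $\|f\|_\infty$.

(a) Apply (15) to $\mathbf Z^{m+1}[K_j(x-y)]-\mathsf dY_{m+1}\cdot\nabla K_j$, with $a\le-1$ and $\epsilon<1-\lambda$. Then sum in $j$.

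(b) Write
$$\nabla v=\Delta_{-1}\nabla v+\sum_{j\ge0}\nabla\nabla^\perp\Delta^{-1}\Delta_jG.$$
All derivatives of the first term are bounded, so the chain rule handles it. For the sum use (13) and the improved form of (15), with $a=0$ and $\epsilon<\sigma-\lambda$. The proof for $(u,\omega)$ is identical.

(c) The kernels $\mathbf Z^m[R_j(x-y)]$ and $\mathbf Z^m[\mathsf du\cdot\nabla R_j(x-y)]$ have integral zero in $x$. The first is $O(2^{j\epsilon}\Phi_j)$. The second obeys the same bound multiplied by $\sum_{i\le m}\|Z^iu\|_{C^\lambda}$, for some $\lambda=\lambda(\epsilon)<1$. Test against $\phi$ and replace $\phi(x)$ by $\mathsf d\phi$. This gains a factor $2^{-j\eta}\|\theta\|_p\|\phi\|_{\eta,p'}$. Take $\epsilon<\eta$, sum in $j$, and use (2), noting that $\eta$ is arbitrarily small. The remaining term $Z^m\partial_1\Delta_{-1}\theta$ is bounded in $L^p$.

(d) By (13), it suffices to show that applying $\mathbf Z^i$, $1\le i\le m$, to the kernel of $\Lambda^\alpha$ gives an operator from $B_p^\lambda$ to $B_p^{\sigma-\alpha}$. All derivatives of the kernel of $\Lambda^\alpha\Delta_{-1}$ are integrable, so that part is bounded on $L^p$. For $j\ge0$ the resulting kernel $\mathsf k_j$ is symmetric and has mean zero in each variable. Thus (14) gives
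$$
\Big|\iint\mathsf k_j\,f(y)\phi(x)\Big|=\frac12\Big|\iint\mathsf k_j\,\mathsf df\,\mathsf d\phi\Big|\lesssim2^{j(\alpha+\epsilon-\lambda-\eta)}\|f\|_{B_p^\lambda}\|\phi\|_{\eta,p'}.
$$
Choose $\alpha-1<\eta<\min\{1,\alpha-\sigma\}$. Then take $\lambda$ close to $1$ and $\epsilon$ small, sum in $j$, and use (2). ∎

**Proposition 8.** We have $Y_1,\dots,Y_k\in L^\infty C^\beta$ for all $\beta<\gamma$. For $m\le n$ and $0<\sigma<\sigma_m$, we have $Z^m\nabla v\in L^1C^\sigma$ if $\alpha<2$, and $Z^m\nabla u\in L^1C^\sigma$ if $\alpha=2$.

*Proof for $\alpha<2$.* Consider the following statements.

- $(A_m)$: $Y_i\in L^\infty C^{1-}$ for $1\le i\le m$, and $Z^iu\in L^1C^{1-}$ for $0\le i\le m$.
- $(B_m)$: $Z^iG\in L^1B_p^\sigma$ and $Z^i\nabla v\in L^1C^\sigma$ for all $i\le m$, all $0<\sigma<\sigma_i$ and all $p$.

Proposition 4 gives $(A_0)$ and $(B_0)$. Assume $(A_m)$ and $(B_m)$. Then
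$$
D_tY_{m+1}=Z^{m+1}u=\mathcal TY_{m+1}+Y_{m+1}\cdot\nabla v+g, \tag{16}
$$
where
$$
g=(Z^{m+1}b-\mathcal TY_{m+1})+\sum_{i=1}^m\binom miY_{m+1-i}\cdot Z^i\nabla v.
$$
By Lemma 7(a), $g\in L^1C^\sigma$ for all $\sigma<\sigma_m$.

Suppose $m<n$. Then $\sigma_m=1$ and $Y_{m+1}(0)\in W^{1,\infty}$, so Proposition 6 gives $(A_{m+1})$. Next,
$$(D_t+\Lambda^\alpha)Z^{m+1}G=Z^{m+1}F-[Z^{m+1},\Lambda^\alpha]G.$$
For $\sigma<\sigma_{m+1}$, the right side is in $L^1B_p^{\sigma-\alpha}$ by Lemma 7(c),(d). The initial value is in $B_p^{\sigma-\alpha}$ by (4) and Lemma 7(c). Lemma 3, followed by Lemma 7(b) with $p$ large, gives $(B_{m+1})$.

We thus reach $(A_n)$ and $(B_n)$. If $\gamma=1$, then $n=k$ and we are done. If $\gamma<1$, apply Proposition 6 once more to (16) with $m=n=k-1$, using $Y_k(0)\in C^\gamma$ and $\sigma_n>\gamma$.

*Proof for $\alpha=2$.* Here $\nabla b$ is bounded, so $\nabla u\in L^1L^\infty$. The $i$-fold commutator of $Z$ with $\partial_l$ has the form $V_{i,l}\cdot\nabla$. The field $V_{i,l}$ is divergence free, being an iterated Lie bracket of divergence-free fields. It is a polynomial in $\nabla Y_1,\dots,\nabla Y_i$, because $Z\partial_lY_j=\partial_lY_{j+1}-\partial_lY_1\cdot\nabla Y_j$. We have
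$$
Z^m\partial_lf=\sum_{i=0}^m\binom miV_{i,l}\cdot\nabla Z^{m-i}f=\sum_{i=0}^m\binom mi\nabla\cdot(V_{i,l}Z^{m-i}f). \tag{17}
$$
Applying this to $(D_t-\Delta)\omega=\partial_1\theta$ gives
$$
(D_t-\Delta)Z^m\omega=\nabla\cdot J_m,\qquad J_m=V_{m,1}\theta+\sum_{i<m}\Pi_{m,i}\nabla Z^i\omega,
$$
where the matrices $\Pi_{m,i}$ are polynomials in $\nabla Y_1,\dots,\nabla Y_m$.

Let $\eta=\min\{1,s-n\}>0$, and fix $1<r<2$ with $2-2/r<\eta$. We prove for $m\le n$ that
$$
Y_i\in L^\infty W^{1,p},\qquad Z^{i-1}\nabla u\in L^rW^{1,p}\qquad(1\le i\le m,\ 2<p<\infty). \tag{18}
$$
This is vacuous for $m=0$. Whenever it holds, Hölder's inequality gives $J_m\in L^rL^p$.

Suppose (18) holds for some $m<n$, and put $f=Z^m\omega$. As in the proof of (4), $f(0)\in H^\eta\subset B^{1-2/r}_{p,r}$. Maximal regularity for the heat equation states that
$$
\|f\|_{L^rW^{1,p}}+\|f\|_{L^\infty B^{1-2/r}_{p,r}}\lesssim\|f(0)\|_{B^{1-2/r}_{p,r}}+\|(\partial_t-\Delta)f\|_{L^rW^{-1,p}},
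$$
uniformly on the intervals $[0,t]\subset[0,T]$. The drift term $\nabla\cdot(uf)$ is absorbed by Gronwall's lemma, since
$$\|uf\|_p\le\epsilon\|f\|_{W^{1,p}}+C_\epsilon\|f\|_{B^{1-2/r}_{p,r}}.$$
So $Z^m\omega\in L^rW^{1,p}$.

By (17) and (18), the divergence and curl of $Z^m\partial_lu$ are in $L^rL^p$. The field itself is in $L^rL^p$, by (18) if $m\geq1$ and by the Biot–Savart law if $m=0$. Hence $Z^m\nabla u\in L^rW^{1,p}$. Since $W^{1,p}$ is an algebra, the transport equation
$$
D_tY_{m+1}=\sum_{i=0}^m\binom miY_{m+1-i}\cdot Z^i\nabla u \tag{19}
$$
gives $Y_{m+1}\in L^\infty W^{1,p}$. This proves (18).

For each $m\le n$, Lemma 3 and (4) now give $Z^m\omega\in L^1B_p^\sigma$ for $\sigma<\sigma_m$ and $p>2$. Lemma 7(b) gives the bound on $Z^m\nabla u$. Finally, the flow is bi-Lipschitz, so (19) propagates the $C^\beta$ norms of $Y_1,\dots,Y_k$. ∎

*From now on, if $\alpha=2$ we redefine $b=0$ and $v=u$.*

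## 6. Passage to the limit

The velocities $u^\nu$ are bounded in $L^\infty(H^1\cap C^\delta)$, and $\partial_tu^\nu$ is bounded in $L^\infty H^{-1}$. A subsequence therefore converges locally uniformly on $[0,T]\times\mathbb R^2$ to some $u$.

By (9) and Proposition 4, the log-Lipschitz norms of $u^\nu$ are bounded in $L^1(0,T)$. By Fatou's lemma the same holds for $u$. So $u$ has a unique flow $X_t$ of measure-preserving homeomorphisms, and the approximate flows and their inverses converge locally uniformly.

It follows that $\theta^\nu(t)\to1_{D(t)}$ in every $L^p$ with $1\le p<\infty$, and that the limit solves (B). Also $b^\nu(t)\to b(t)$ and $v^\nu(t)\to v(t)$ locally uniformly. Hence $\nabla v\in L^1C^\sigma$ for $\sigma<\sigma_0$.

Fix $x_0\in\partial D_0$. Let $z_0^\nu(\mu)$, $\mu\in\mathbb R$, be the integral curve of $W_1^\nu(0)$ through $x_0$. Along a subsequence it converges locally uniformly to an integral curve $z_0$ of $\nabla^\perp\varphi_0$. This limit is a periodic $C^{k,\gamma}$ parametrization of $\partial D_0$.

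The curve $z^\nu(t)=X_t^\nu\circ z_0^\nu$ is an integral curve of $W_1^\nu(t)$. Therefore
$$\partial_\mu^m(f\circ z^\nu)=(Z^mf)\circ z^\nu.$$
For fixed $\mu$ and large $\nu$, the fields $W_2,W_3$ vanish at $z^\nu(t,\mu)$, so $|\partial_\mu z^\nu|=\rho\ge c$. By Proposition 8 and (3), the limit $z(t)=X_t\circ z_0$ satisfies
$$
\sup_{t\le T}\|z(t)\|_{C^{k,\beta}}<\infty\quad(\beta<\gamma),\qquad|\partial_\mu z|\ge c,\qquad(\nabla v)\circ z\in L^1C^{k-1,\gamma}. \tag{20}
$$
For the last assertion, choose $\sigma$ with $k+\gamma-1-n<\sigma<\sigma_n$, and apply Fatou's lemma to $\|\nabla v^\nu\|_{C^\sigma}+\|(\nabla v^\nu)\circ z^\nu\|_{C^{n,\sigma}}$. At almost every time, along a subsequence attaining the lower limit, $\nabla v^\nu\to\nabla v$ locally uniformly. The bound then follows by lower semicontinuity.

The curves $\partial D(t)$, $t\le T$, have uniformly bounded chord-arc constants. For nearby parameters this follows from (20). For the others it follows from compactness and the injectivity of $X_t$. Their lengths are bounded above and below by (20).

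## 7. Removing the loss

Fix $0<\beta<\gamma$. Let $\Gamma(\ell)$ be the arclength parametrization of $\partial D(t)$ and let $\tau=\Gamma'$. By (20), $\tau$ is bounded in $C^{k-1,\beta}$. It remains to bound it in $C^{k-1,\gamma}$.

**A family of norms.** For fixed $0<r\le1$ put
$$
\|f\|_*=\|f\|_{C^{k-1}}+r^{-\gamma}\sup_{|\ell-\ell'|\le r}|f^{(k-1)}(\ell)-f^{(k-1)}(\ell')|.
$$
For each $r$, the quantity $\|\tau(t)\|_*\ge1$ is already known to be bounded on $[0,T]$. We seek a bound independent of $r$, and all constants below are independent of $r$.

The Leibniz and chain rules give
$$
\|fg\|_*\lesssim\|f\|_*\|g\|_{C^{k-1}}+\|f\|_{C^{k-1}}\|g\|_*,\qquad\|\Theta(f)\|_*\lesssim\|\Theta\|_{C^k}(1+\|f\|_*). \tag{21}
$$
The second bound holds for $f$ in a bounded subset of $C^{k-1}$.

The norms $\|\cdot\|_*$ computed in the variables $\ell$ and $\mu$ are uniformly equivalent. Indeed, by (20) the change of variables is bi-Lipschitz, and the chain rule of order $k-1$ has Lipschitz coefficients. Also, an oscillation at scale $Cr$ is at most $C+1$ times the oscillation at scale $r$.

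**The equation for the tangent.** Let $\alpha<2$. Then $b=(\nabla^\perp\Psi)*\theta$, where
$$
\widehat\Psi(\xi)=-i\xi_1|\xi|^{-2-\alpha}(1-\chi(\xi)).
$$
Summing dyadic pieces gives $|\nabla^l\Psi(x)|\lesssim|x|^{\alpha-1-l}$ for $l\ge1$, and $\sum_j|K_j(x)|\lesssim|x|^{\alpha-2}$.

For $h\neq0$ with $|h|$ at most half the length of the curve, put
$$
Q_h(\ell)=\frac{\Gamma(\ell)-\Gamma(\ell-h)}h=\int_0^1\tau(\ell-\lambda h)\,d\lambda,\qquad S_h(\ell)=\tau(\ell)\wedge\tau(\ell-h).
$$
The chord-arc bound gives $c\le|Q_h|\le1$. Moreover,
$$
\|\tau-Q_h\|_{C^{k-1}}+\|S_h\|_{C^{k-1}}\lesssim|h|^\beta,\qquad\|Q_h\|_*+\|S_h\|_*\lesssim\|\tau\|_*. \tag{22}
$$

By the divergence theorem,
$$\partial_\ell(b_j\circ\Gamma)=\pm\int K_j(hQ_h)\,S_h\,dh,$$
where the sign depends only on the orientation. By (22), the sum over $j$ converges uniformly. Thus $b\circ\Gamma$ is bounded in $C^1$.

For every $\alpha\in[1,2]$ we may therefore differentiate $z(t)=z_0+\int_0^tu\circ z\,dt'$ in $\mu$. At fixed $\mu$ this gives
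$$
\partial_t\tau=(\Omega_v+\Omega_b)\,\tau^\perp,\qquad\Omega_v=\tau^\perp\cdot(\tau\cdot\nabla v),\qquad\Omega_b=\pm\int\tau\cdot\nabla\Psi(hQ_h)\,S_h\,dh, \tag{23}
$$
with $\Omega_b=0$ if $\alpha=2$. We claim that
$$
\|\Omega_b\|_{C^{k-1}}\lesssim1,\qquad\|\Omega_b\|_*\lesssim\|\tau\|_*. \tag{24}
$$

On the annulus $c/2\le|Q|\le2$, the function $\Theta_h(Q)=\nabla\Psi(hQ)$ has $C^k$ norm $O(|h|^{\alpha-2})$. After multiplying it by a fixed cutoff in $Q$, we can apply (21). If $1<\alpha<2$, then $|h|^{\alpha-2}$ is integrable and (24) follows.

Let $\alpha=1$. Then $\widehat\Psi$ is odd, and homogeneous of degree $-2$ for large $\xi$. The Fourier transform of $\Sigma(x)=x\cdot\nabla\Psi(x)$ is $-(2+\xi\cdot\nabla)\widehat\Psi$, which is smooth, odd and compactly supported. So $\Sigma$ is a Schwartz function with $\Sigma(0)=0$. Hence $\widetilde\Theta_h(Q)=\Sigma(hQ)/h$ has $C^k$ norm $O(1)$ on the annulus. The integrand in (23) equals
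$$
(\tau-Q_h)\cdot\Theta_h(Q_h)\,S_h+\widetilde\Theta_h(Q_h)\,S_h.
$$
The first term contains two factors that are $O(|h|^\beta)$ in $C^{k-1}$. When we apply (21), at least one of them is measured in that norm. So the integrand has $\|\cdot\|_*$ norm at most $C|h|^{\beta-1}\|\tau\|_*$, and $C^{k-1}$ norm at most $C|h|^{\beta-1}$. Integrating in $h$ proves (24).

**Conclusion.** Combining (21), (23) and (24), we obtain in the variable $\mu$
$$
\|\tau(t)\|_*\le\|\tau(0)\|_*+C\int_0^t\big(1+\|(\nabla v)\circ z\|_{C^{k-1,\gamma}}\big)\|\tau\|_*\,dt'.
$$
Gronwall's lemma and (20) give $\|\tau(t)\|_*\le C\|\tau(0)\|_{C^{k-1,\gamma}}$, uniformly in $r$. Taking the supremum over $r$ proves conclusion 2 of Theorem 1.

## 8. Uniqueness

We combine Yudovich's argument [18] with an $H^{-1}$ estimate for the temperature, as in [14]. Let $(u,\theta)$ be the solution just constructed. The Calderón–Zygmund inequality for $b$ and the bounds on $v$ give
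$$
\|\nabla u(t)\|_p\le p\,a(t)\qquad(2\le p<\infty),
$$
for some $a\in L^1(0,T)$ with $a\ge1$, independent of $p$.

Let $(\tilde u,\tilde\theta)$ be another solution in the class of Theorem 1 with the same data. We may assume that both velocities lie in $L^\infty C^\delta$ for the same $\delta\in(0,1)$. Put
$$
w=\tilde u-u,\qquad U=-\int_0^t\nabla\Delta^{-1}\nabla\cdot(\tilde u\tilde\theta-u\theta)\,dt'.
$$
Then $U$ is curl free, is Lipschitz in time with values in $L^2\cap L^4$, and satisfies $\nabla\cdot U=\tilde\theta-\theta$. Hence $U\in L^\infty(H^1\cap W^{1,4})$, and in particular $U$ is bounded. Integrating by parts,
$$
\begin{aligned}
\frac12\frac d{dt}\|U\|_2^2&=\int(U\cdot\nabla u)\cdot U-\int\tilde\theta\,w\cdot U\\
&\le Cp\,a(t)\|U\|_2^{2-2/p}+C\|w\|_2\|U\|_2.
\end{aligned} \tag{25}
$$

The difference of the velocities solves
$$\partial_tw+\Lambda^\alpha w+\mathbb P(\tilde u\cdot\nabla w+w\cdot\nabla u)=\mathbb P\big((\nabla\cdot U)e_2\big),$$
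with the products understood in divergence form. Since $\nabla\cdot w=0$,
$$\Delta_j(w\cdot\nabla u)(x)=\int w(y)\cdot\nabla\chi_j(x-y)\,(u(y)-u(x))\,dy.$$
Together with (6), this gives
$$\|\Delta_j(w\cdot\nabla u)\|_2+\|[\Delta_j,\tilde u\cdot\nabla]w\|_2\lesssim2^{j(1-\delta)}\|w\|_2.$$
Let $\mathcal E_w=\sum_{j\ge-1}2^{-j}\|\Delta_jw\|_2^2$. Since $\alpha\ge1$, the energy estimates for $\Delta_jw$ sum to
$$
\mathcal E_w'+c\|w\|_2^2\le C\mathcal E_w+C\|w\|_2\Big(\|U\|_2+\sum_j2^{-j\delta}\|\Delta_jw\|_2\Big).
$$
The last sum is at most $\epsilon\|w\|_2+C_\epsilon\mathcal E_w^{1/2}$.

Add (25) and absorb the terms containing $\|w\|_2$. The bounded function $\mathcal E=\mathcal E_w+\|U\|_2^2$ then satisfies $\mathcal E(0)=0$ and
$$\mathcal E'\le Cp\,a(t)\,\mathcal E^{1-1/p},$$
with $C$ independent of $p$. Hence $\mathcal E(t)\le(C\int_0^ta)^p$. Letting $p\to\infty$ gives $\mathcal E=0$ as long as $C\int_0^ta<1$. Finitely many repetitions cover $[0,T]$.

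This proves uniqueness. It also shows that the solutions constructed for different $T$ agree.

## 9. End of the proofs

**The critical velocity is not Lipschitz.** Let $\alpha=1$. For almost every $t$, $\nabla v(t)$ is bounded. Then, off $\partial D(t)$, the vorticity differs by a bounded function from
$$
\partial_1\Lambda^{-1}1_{D(t)}(x)=-\frac1{2\pi}\int_{\partial D(t)}\frac{\mathsf n_1(y)}{|x-y|}\,d\ell(y),
$$
where $\mathsf n$ is the outer normal. This integral diverges as $x$ approaches any boundary point where $\mathsf n_1\ne0$. Theorem 1 is proved. ∎

**Proof of Theorem 2.** Write $u=b+v$, with $b$ as in Section 3 for $\alpha=1$ and $v=\Delta_{-1}u$. The symbol of $\Lambda^{-1}\mathbb P$ is integrable near the origin. So $v$ and all its derivatives are bounded by multiples of $\|\theta\|_1$.

The data $\theta_0^\nu$ give local smooth solutions by the energy method. These are global by the last paragraph of the proof of Proposition 4. Section 4 and Lemma 7(a) do not use the momentum equation, so they apply unchanged. In Proposition 8, the bound $Z^m\nabla v\in L^\infty C^{1-}$ now follows directly from $(A_m)$ by the chain rule. The induction therefore closes using (16) alone.

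The velocities are bounded in $L^\infty C^{1/2}$, and $\partial_tu^\nu=-\Lambda^{-1}\mathbb P(\nabla\cdot(u^\nu\theta^\nu)e_2)$ is bounded in $L^\infty L^2$. Sections 6 and 7 thus apply and give existence and conclusion 2.

For uniqueness, any solution in the stated class has bounded velocity. The velocity law gives $\|w\|_2\le\|U\|_2$. So (25) closes by itself, and the argument of Section 8 gives $U=0$. ∎
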